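# Optimal and absolute lower bounds for the two-sided inhomogeneous approximation constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho(\alpha)$ be the largest two-sided inhomogeneous approximation constant of an irrational $\alpha$, and let $R$ be the liminf of its nearest integer partial quotients. We find the least possible value of $\rho(\alpha)$ for every even $R\ge4$. For odd $R$ we show that the infimum is
$$\frac14\Big(1-\frac3R+\frac{10}{3R^2}+O(R^{-3})\Big),$$
which settles the second-order term left open by Paudel and Pinner. We also prove that $\rho(\alpha)\ge1/18$ for all $\alpha$, and give quadratic irrationals with $\rho(\alpha)<1/13.84$. The previous bounds on this absolute constant were Pinner's $1/25.159\ldots$ and Pitman's $1/12.921\ldots$.

## 1. Introduction

Given an irrational $\alpha$ and a real $\gamma$, put
$$M(\alpha,\gamma):=\liminf_{|n|\to\infty}|n|\,\|n\alpha-\gamma\|,\qquad \rho(\alpha):=\sup_{\gamma\notin\mathbb Z+\alpha\mathbb Z}M(\alpha,\gamma).$$
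Minkowski's theorem gives $\rho(\alpha)\le\frac14$. Write the nearest integer continued fraction of $\alpha$ as
$$\alpha=[b_0;\varepsilon_1b_1,\varepsilon_2b_2,\ldots],\qquad \varepsilon_i=\pm1,\qquad R:=\liminf b_i .$$
Fukasawa [6] showed that $\rho(\alpha)=\frac14$ exactly when $R=\infty$. For finite $R$, Pinner [8, Theorem 1] proved
$$\rho(\alpha)\ge\begin{cases}1/27.211\ldots,&R=2,\\ 1/20.487\ldots,&R=3,\\ \frac14\left(1-3R^{-1}+4R^{-2}-7R^{-3}\right),&R\ge4\text{ even},\\ \frac14\left(1-3R^{-1}+3R^{-2}-6R^{-3}\right),&R\ge5\text{ odd},\end{cases}$$
and showed that the $R^{-2}$ term is correct for even $R$.

Paudel and Pinner [7] treated the smaller class in which $\varepsilon_i=-1$ from some point on. There they obtained $1/18.392\ldots$ for $R=3$ and the optimal bound for even $R$. They noted that, for general signs and odd $R$, the optimal $R^{-2}$ term was unknown.

For $R\ge4$ set
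$$\theta:=\tfrac12\big(R-\sqrt{R^2-4}\big),\qquad V:=\frac{(1-\theta)(1+\theta^3)}{1+2\theta+2\theta^2}.$$

**Theorem 1.** *For irrational $\alpha$,*
$$\rho(\alpha)\ge\begin{cases}\dfrac1{18},&\text{for every }R,\\[2mm] \dfrac V4,&\text{if }R\ge4\text{ is even},\\[2mm] \dfrac14\Big(1-\dfrac3R+\dfrac{10}{3R^2}-O(R^{-3})\Big),&\text{if }R\text{ is odd}.\end{cases}$$

For $R=4,6,8$ the second bound is $1/9.003\ldots$, $1/6.735\ldots$, $1/5.881\ldots$. The refined bounds of [8, Theorem 4] are $1/9.337\ldots$, $1/6.812\ldots$, $1/5.910\ldots$. Our second bound is attained, and the third is correct up to its error term.

**Theorem 2.** *(a) Let $R\ge4$ be even. Suppose that the expansion of $\alpha$ consists of blocks $-(R+1),R+1$, separated by strings of $-R$ whose lengths tend to infinity. Then $\rho(\alpha)=V/4$.*

*(b) Let $c$ be a sufficiently large absolute constant, let $R$ be odd and large, and let $N$ be the largest even integer below $\frac32R-c$. If $\alpha$ has period*
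$$-R,\ R,\ -(R+1),\ -N,\ -(R+1),\ R,\ R+1,\ R,\ R+1,\ -N,\ -(R+1),\tag{1.1}$$
*then $\rho(\alpha)=\frac14\big(1-3R^{-1}+\frac{10}3R^{-2}+O(R^{-3})\big)$.*

The first bound of Theorem 1 concerns Davenport's constant $C_0:=\inf_\alpha\rho(\alpha)$. Davenport [4] proved $C_0\ge1/128$, Ennola [5] obtained $1/30.69\ldots$, and Pinner [8, Theorem 3] obtained $1/25.159\ldots$. The best upper bound has been Pitman's $1/12.921\ldots$ [9]. We improve this as well.

**Theorem 3.** *Let $\alpha$ have a regular continued fraction with period*
$$(3,2,1^{6n-1})^3,\ 1^3,\ (2,3,1^{6n-1})^2,\tag{1.2}$$
*where exponents denote repetition. If $n$ is large, then $\rho(\alpha)\le0.07225$. Hence*
$$\frac1{18}\le C_0<\frac1{13.84}.$$

We do not determine $C_0$ exactly. For odd $R\ge5$ our result is asymptotic, and we claim no improvement on [8] for small such $R$.

Our framework is the divided cell method of Delone and of Barnes and Swinnerton-Dyer [1]. Its relation to regular continued fractions goes back to Pitman (see [2]). The use of digits $0$ and $\pm1$ according to parity comes from [8], where the signs simply alternate. Here the signs depend on the neighbouring partial quotients. For odd $R$ we also use digits $\pm2$, and for the absolute bound we use an expansion built from the classes of a lattice modulo 2.

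## 2. Notation

For a two-sided sequence $(a_k)$ of positive integers put
$$\alpha_k=[0;a_{k+1},a_{k+2},\ldots],\qquad\beta_k=[0;a_{k-1},a_{k-2},\ldots],\qquad\lambda_k=a_k+\alpha_k+\beta_k .$$
We attach to it a lattice $\Lambda$ of determinant one, generated by any two consecutive vectors $v_k=(X_k,Y_k)$, where
$$v_{k+1}=a_kv_k+v_{k-1},\qquad X_{k+1}=-\alpha_kX_k,\qquad Y_{k-1}=\beta_kY_k,\qquad |X_k|Y_k=1/\lambda_k .$$
Up to diagonal maps, every lattice with no nonzero point on the axes arises in this way. By Legendre's criterion, a lattice point with $|XY|<\frac12$ is a multiple of some $v_k$.

A *grid* $\Gamma$ is a translate of $2\Lambda$. Put
$$m(\Gamma)=\inf_{(X,Y)\in\Gamma}|XY|,\qquad \mu(\Lambda)=\tfrac14\sup_\Gamma m(\Gamma).$$

**Codes.** Let $S\subset\mathbb Z$ contain no two consecutive integers. Indices in $S$ are *skipped*, and the others are *vertices*. A side of a vertex $k$ is *closed* if the neighbouring index on that side is skipped, and *open* otherwise. Let $b_k$ be $a_k$ plus the number of closed sides.

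A *code* consists of $S$ and integers $t_k$, with $t_k=0$ on $S$, and with $t_k\equiv b_k\pmod2$ and $|t_k|\le b_k$ at vertices. Put
$$p_k=\sum_{j<k}t_jY_j/Y_k,\qquad r_k=\sum_{j>k}t_jX_j/X_k,\qquad u_k=|t_k+p_k|,\qquad w_k=|t_k+r_k|.$$
Thus $|p_k|=\beta_ku_{k-1}$ and $|r_k|=\alpha_kw_{k+1}$.

For a vertex $k$, let $P_k$ be the class modulo $2\Lambda$ of $v_{k+1}$ if the right side is closed, and of $v_k+v_{k+1}$ if it is open. It differs by $b_kv_k$ from the class of the preceding vertex. Hence the grid
$$\Gamma=P_k+\big(r_kX_k,\,-(t_k+p_k)Y_k\big)$$
does not depend on $k$.

In the local coordinates $(X',Y')=(X/X_k,Y/Y_k)$, this grid lies on the rows $Y'-X'=i\lambda_k-(t_k+p_k+r_k)$ with $i$ odd. We call the rows $i=\pm1$ *central*.

Let $\hat\alpha$ be $\alpha_k$ or $1+\alpha_k$ as the right side is closed or open, and define $\hat\beta$ likewise on the left. For $\sigma=\pm1$ put
$$A=\hat\alpha-\sigma r_k,\qquad B=\hat\beta-\sigma p_k,\qquad 2n=b_k-2-\sigma t_k .$$
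The code is *admissible* if always $0<A,B<2$ and $n\ge0$. The row $i=\sigma$ consists of the points $\sigma(2j-A,\,B+2n+2j)$, $j\in\mathbb Z$. So, for an admissible code, the least value of $\lambda_k|XY|$ on the central rows is the least of the eight *products*
$$A(B+2n),\quad(2-A)(B+2n+2),\quad B(A+2n),\quad(2-B)(A+2n+2).\tag{2.1}$$
Reversing the sequence interchanges left and right. We use such mirror images without comment.

**Lemma 1.** *A grid with $m(\Gamma)>0$ is the grid of an admissible code, and $\lambda_k\le1/m(\Gamma)$ for $k\in S$.*

*Proof.* We use the following result from [1, §2]. A grid with no point on the axes, whose lattice has no nonzero point on the axes, has a two-sided chain of divided cells, that is, fundamental parallelograms with one corner in each quadrant. Consecutive cells have corners $z\pm e\pm e'$ and $z'\pm e'\pm e''$, where $e''=be'\pm e$ and $z'=z-te'$ with integers $b,t$, and
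$$|X(z)|<|X(e)|-|X(e')|,\qquad|Y(z)|<|Y(e')|-|Y(e)|.\tag{2.2}$$

Take the basis vectors with $Y>0$. If $X(e)X(e')<0$, then $(e,e')=(v_{k-1},v_k)$ for some $k$. Otherwise, reducing $e$ modulo $e'-e$ gives
$$(e,e')=\big(v_{k-1}+jv_k,\ v_{k-1}+(j+1)v_k\big),\qquad0\le j<a_k .$$
So from $v_{k-1}$ the chain either moves to $v_k$ or reaches $v_{k+1}$ through the intermediate vectors. In the second case put $k$ in $S$.

Both cells have corners in $\Gamma$, so $t\equiv b\pmod 2$, and (2.2) gives $|t|<|b|$. At intermediate vectors $b=2$ and $t=0$, while at $v_k$ we have $b=b_k$. Since $X(z)\to0$ forwards and $Y(z)\to0$ backwards, $\Gamma$ is the grid of this code, and (2.2) gives admissibility.

For $k\in S$ the grid contains $\pm v_k+(r_kX_k,-p_kY_k)$, with $|r_k|,|p_k|<1$. The product of the two values of $|XY|$ is at most $\lambda_k^{-2}$. ∎

**Links.** Consecutive indices $k<l$ with $t_k,t_l\ne0$ form a *link* of length $l-k$. It is *positive at $l$* if $t_kt_l>0$, and *positive at $k$* if $(-1)^{l-k}t_kt_l>0$. Otherwise it is negative at that end. Thus a link of even length has the same sign at both ends, and a link of odd length has opposite signs. The signs of different links can be prescribed independently.

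When $t_k\neq0$, we call $p=\operatorname{sgn}(t_k)p_k$ and $r=\operatorname{sgn}(t_k)r_k$ the left and right *shifts* at $k$. If all shifts are less than 1 in size, each has the sign of its link at $k$.

**Nearest integer expansions.** Suppose that all nearest integer partial quotients are at least 4. Inserting a 1 at each $\varepsilon=-1$, and lowering both neighbours by one, gives the regular expansion. If $S$ is the set of these 1's, the $b_k$ are the nearest integer partial quotients.

Consecutive vertices $k,k'$ form an *edge*, which is closed if $\varepsilon=-1$ and open if $\varepsilon=1$. Put
$$x=Y_k/Y_{k'},\qquad y=|X_{k'}/X_k|,\qquad U=x(t_k+p_k),\qquad W=r_k=-\varepsilon y(t_{k'}+r_{k'}).$$
The *tail* $x$ satisfies $1/x=b_k+\varepsilon^-x^-$, where $\varepsilon^-,x^-$ belong to the preceding edge, and similarly for $y$. All tails are at most $\theta$ if all $b_k\ge R$.

Divided by $\lambda_k$, the products (2.1) become the following *values* on the two edges at $k$:
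$$\frac{(1-x\pm U)(1+\varepsilon y\pm W)}{1+\varepsilon xy},\qquad\frac{(1+x\pm U)(1-\varepsilon y\mp W)}{1+\varepsilon xy}.\tag{2.3}$$
These are four times the functions $s_1,\ldots,s_4$ of [8].

**Lemma 2.** *In this setting, suppose that the code is admissible and that $|t_k+p_k+r_k|\le\lambda_k/2$ at every vertex. Then every point $Z=(X,Y)\in\Gamma$ with $|XY|<1$ lies on a central row.*

*Proof.* On each edge $|X_k|Y_{k'}=1/(1+\varepsilon xy)<1.1$. Choose consecutive vertices $k^-,k,k'$ with $Y_k/|X_{k^-}|\le|Y/X|\le Y_{k'}/|X_k|$, or take $|k|$ large if $XY=0$. Then
$$|\det(Z,v_k)|\le|X|Y_k+|YX_k|<2.1 .$$
On the non-central rows this determinant is at least $2.5$ in size. ∎

## 3. Refined bounds

Theorem 1 follows from a statement about lattices.

**Theorem 4.** *(i) Every $\Lambda$ has $\mu(\Lambda)\ge1/18$.*

*(ii) If all nearest integer partial quotients are at least $R$, with $R\ge4$ even, then $\mu(\Lambda)\ge V/4$.*

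*(iii) If they are all at least $R$, with $R$ odd, then $4\mu(\Lambda)\ge1-3R^{-1}+\frac{10}3R^{-2}-O(R^{-3})$.*

**Lemma 3.** *(a) $\mu$ is upper semicontinuous under termwise convergence of $(a_k)$.*

*(b) If the regular partial quotients of $\alpha$ end with a right tail of $(a_k)$, then $\rho(\alpha)\ge\mu(\Lambda)$.*

*(c) If $(a_k)$ is a termwise limit of shifts, tending to infinity, of the partial quotients of $\alpha$, then $\rho(\alpha)\le\mu(\Lambda)$.*

*Proof.* Translation vectors may be kept bounded, and a limit of translates avoiding the open set $|XY|<c$ also avoids it. This gives (a).

In (b), after a diagonal map, the translates of $\Lambda$ are the sets of points
$$X=n\alpha-j-\gamma,\qquad Y=n+c_1X+c_2\qquad(n,j\in\mathbb Z).$$
Here $Y=n+O(1)$ when $|X|\le\frac12$, and $\inf|XY|>0$ forces $\gamma\notin\mathbb Z+\alpha\mathbb Z$. This gives (b).

For (c), take such a set with $\gamma\notin\mathbb Z+\alpha\mathbb Z$ and apply the diagonal maps that realise the shifts. A subsequence converges to a translate of $\Lambda$. Points that remain bounded come from points with $X\to0$, and hence with $|n|\to\infty$. ∎

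By (a), in proving Theorem 4 we may assume that $a_k$ is a fixed large even number for large $|k|$. Our codes will then have only finitely many $t_k\ne0$.

## 4. Proofs

### Lemmas for Theorem 4(i)

Call a partial quotient 1 *isolated* if both its neighbours exceed 1. *Mark* $k$ if $a_k\ge3$, or if $a_k=2$ is next to an isolated 1.

For consecutive marked indices $k<l$, choose a nonzero class of $\Lambda/2\Lambda$ containing neither $v_k$ nor $v_l$. If $v_k\equiv v_l$, choose the class that also avoids $v_{k+1}$. Skip those $j\in(k,l)$ for which $v_j$ lies in this class.

Every unmarked vertex then has $b_j$ even. A marked index with $b_k$ odd is called a *switch*. We take $t=\pm1$ at switches and $t=0$ elsewhere. The following facts and their mirror images are immediate.

- **(F1)** Isolated 1's are skipped. A switch with $a_k=2$ has just one closed side, that of its isolated 1.
- **(F2)** If a marked $k$ has closed right side, then $\alpha_k>3/8$. Moreover $\alpha_k>1/2$ if $a_{k+1}=1$, and $\alpha_k>2/3$ if this 1 is isolated.
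- **(F3)** If a marked $k$ has open right side and $a_{k+1}=1$, then $a_{k+2}=1$, $k+2\in S$ and $1/2<\alpha_k<2/3$.
- **(F4)** If the word between consecutive marked indices is $2$ or $2,1,1,1$, then its 2 is not skipped.

In particular $\lambda_k>8/3$ at every switch. The signs are chosen as follows.

- **(S1)** Links of length 1 form runs of switches. Label the members of each run alternately *source* and *sink*. In a run of two, the sink has the larger partial quotient (either one in a tie). Each such link is positive at its sink.
- **(S2)** A link of even length is negative, unless its length is at least 4 and both ends face it with open sides. In that case it is positive.
- **(S3)** A link of odd length at least 3 is positive at an end facing it with an open side, if there is one.

So a link that is positive at a closed side has odd length at least 5, and both its ends are closed.

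**Lemma 4.** *Let $k$ be a switch, and write $\beta=\beta_k$.*

*(a) We have $|p|\le5/12$. Also $p\le1/15$ if the left side is closed, and $p\le4/25$ if $k-1$ is not a switch. If $k-1$ is a switch and $p>0$, then*
$$\beta\le\tfrac13,\ p\le\tfrac{29}{25}\beta\qquad\text{or}\qquad\beta\le\tfrac38,\ p\le\tfrac{16}{15}\beta .$$

*(b) Let $j=k+d$, where $d\ge1$ and no switch lies strictly between $k$ and $j$. If the right side of $k$ is closed, then*
$$|p_j|\le\tfrac5{12},\ \tfrac4{25},\ \tfrac4{35},\ \tfrac1{15},\ \tfrac1{24}\qquad\text{for }d\ge2,\,3,\,4,\,5,\,6\text{ respectively}.$$
*If it is open, then $|p_j|\le5/12$, and $|p_j|\le0.127$ when $|\det(v_k,v_j)|\ge3$.*

*Proof.* We use induction from the left. Assume (a) at $k$, and put $u=1+p$ and $E=a_k+\beta$. Then $7/12\le u\le7/5$, and
$$u\le\begin{cases}\frac5{12}E,&\text{right side open},\\ \frac13E,&\text{right side closed},\ a_k\ge3,\\ \frac5{12}(E+1),&\text{right side closed},\ a_k=2.\end{cases}\tag{4.1}$$
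Here we used that the left side is closed when $a_k=2$ in the first case, and when $a_k=3$ in the second.

Now $|p_j|=u/(iE+i')$, where $i=|\det(v_k,v_j)|$ and $i'=|\det(v_{k+1},v_j)|$. These are at least the Fibonacci numbers $F_d$ and $F_{d-1}$. The first two cases of (4.1) therefore give, respectively,
$$|p_j|\le\big(\tfrac{12}5i+\tfrac57i'\big)^{-1},\qquad|p_j|\le\big(3i+\tfrac57i'\big)^{-1}.\tag{4.2}$$
In the third case $|p_{k+2}|\le5/12$, and $Y_{k+d}/Y_{k+2}\ge\frac83,\frac{11}3,\frac{19}3,10$ for $d=3,4,5,6$. This proves (b).

Let $l$ be the next switch, and suppose that the link is positive at $l$. If the left side of $l$ is closed, then (b) with $d\ge5$ gives $1/15$.

If that side is open and $l>k+1$, then $l\ge k+3$, and (b) gives $4/25$. Indeed $i<3$ would require the word $1,1$, and by (F3) this cannot have both ends open.

If $l=k+1$, then $k$ is a source, so its left link is negative or has length greater than 1. Hence $u\le29/25$, and $u\le16/15$ if $a_k=2$. This gives (a) at $l$. ∎

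In particular $u_j,w_j\le5/12$ at every vertex that is not a switch. At a switch we have $p\le5\beta/12$, unless $k-1$ is a switch and $k$ is a sink. In all cases
$$p\le\tfrac25,\qquad1+\beta-p\ge\max\big\{\tfrac{71}{75},\ 0.284(3+\beta)\big\}.\tag{4.3}$$

**Lemma 5.** *Let $j$ be marked with closed right side. Suppose that the first switch $l>j$ has closed left side and that $l-j$ is odd. Then $|r_j|=\nu\alpha_j$, where one of the following holds:*
$$\alpha_j>\tfrac12,\ \nu\le\tfrac4{35};\qquad\alpha_j>\tfrac5{13},\ \nu\le\tfrac7{115};\qquad\alpha_j>\tfrac38,\ \nu\le\tfrac1{24}.$$

*Proof.* We have $l-j\ge5$ and $\nu=|r_{j+1}|$. Lemma 4(b) and (F2) settle everything except the case $l=j+5$, $a_{j+1}=2$.

In that case $j+2$ and $j+3$ each have one closed side and are not switches, so their partial quotients are odd. By (F4) and (F1), the word between $j$ and $l$ is $2,1,1,2$. Hence $\alpha_j>5/13$ and $a_l\ge3$, and (4.2) gives $\nu\le(15+10/7)^{-1}$. ∎

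**Lemma 6.** *Let $k$ be a switch, and write $\alpha=\alpha_k$. If the right side is closed, then $\alpha-|r|\ge0.27$. If it is open, then $1-\alpha-|r|>2/9$, and for $r<0$*
$$1-\alpha-|r|\ge\begin{cases}0.284,&k+1\text{ a switch},\ a_{k+1}\ge3,\\ 7/24,&k+1\text{ not a switch},\ a_{k+1}\ge2,\\ 19/60,&a_{k+1}=1.\end{cases}$$

*Proof.* Primes refer to the next switch.

Let the right side be closed, and put $\xi=\alpha_{k+1}$. Then $\alpha-|r|=(1-\xi w_{k+2})/(a_{k+1}+\xi)$. If $k+2$ is not a switch, this is at least $13/48$, since $\xi<2/3$ when $a_{k+1}=2$. If $k+2$ is a switch, then $a_{k+1}=1$ by (F4), and the expression is
$$\frac{a'-1+\alpha'-r'}{a'+1+\alpha'}\ge0.284$$
by (4.3).

Let the right side be open with $a_{k+1}\ge2$, and put $E=a_{k+1}+\alpha_{k+1}$. Then $1-\alpha-|r|=(E-1-w_{k+1})/E$. This is at least $7/24$ if $k+1$ is not a switch, and at least $0.284$ if it is a switch with $a'\ge3$. For a switch with $a'=2$ it equals $(\alpha'-r')/(2+\alpha')\ge9/40$.

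Finally let $a_{k+1}=1$, and put $\xi=\alpha_{k+2}$. Then $1-\alpha-|r|=(1-\xi w_{k+3})/(2+\xi)$. There are three cases.

- If $k+3$ is a switch, then $r>0$ by (S3), and $\xi,\ \xi w_{k+3}\le1/3$ by (4.1). This gives $2/7$.
- If $k+3$ is not a switch and $a_{k+3}\ge2$, we get $19/60$.
- If $a_{k+3}=1$, then $k+4$ is a vertex, and with $\zeta=\alpha_{k+3}$ the expression is $(1+\zeta-\zeta w_{k+4})/(3+2\zeta)$. This is at least $19/60$ unless $k+4$ is a switch. In that event $r>0$ by (S2), and $\zeta w_{k+4}\le\min\{5/12,\,7\zeta/5\}$ gives more than $0.24$. ∎

**Lemma 7.** *At a switch with $a_k=2$ and closed right side, $r\le1/25$ and $\alpha-r\ge0.2259\,(19/8+\alpha)$.*

*Proof.* Put $E=a_{k+2}+\alpha_{k+2}$ and $r=z/(E+1)$, so that $|z|=w_{k+2}$. Then
$$\frac{\alpha-r}{19/8+\alpha}=\frac{8(E-z)}{27E+19}.$$
If $k+2$ is a switch, then $z\le-7/12$. If it is not, and $a_{k+2}\ge3$, then $E>3$ and $z\le4/25$.

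Otherwise $a_{k+2}=2$, and the right side of $k+2$ is closed. Then $E=2+\xi$ and $z\le\nu\xi$, with $(\xi,\nu)$ as in Lemma 5.

Both claims follow in each case. The least bound is $0.22592\ldots$, at $\xi=\frac12$, $\nu=\frac4{35}$. ∎

### Proof of Theorem 4(i)

We show that $m(\Gamma)\ge2/9$.

**Step 1: central rows at a switch.** Drop the index $k$. By symmetry and Lemma 6, it suffices to show that the products in (2.1) belonging to the right side are at least $\frac29\lambda$. For a closed side these include
$$\Pi_1=(\alpha-r)(a-1+\beta-p),\qquad\Pi_2=(\alpha+r)(a+1+\beta+p),$$
and for an open side
$$\Pi_3=(1+\alpha-r)(a-2+\beta-p),\qquad\Pi_4=(1-\alpha+r)(a+\beta-p),$$
$$\Pi_5=(1-\alpha-r)(a+2+\beta+p).$$
Each remaining product has one factor at least $7/12$ and the other at least $\lambda-13/12>\lambda/2$. Lemma 6 gives $\Pi_2\ge0.27(\lambda-5/12)>\frac29\lambda$ and $\Pi_5>\frac29\lambda$.

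*The product $\Pi_1$ for $a\ge3$.* If $a=3$, the left side is closed, so $\beta>3/8$ and $p\le4\beta/35$. If $a\ge4$, use (4.3). Since $\alpha>3/8$, in both cases
$$\frac\lambda{a-1+\beta-p}\le1.448+0.429\alpha .$$
So it suffices that $\alpha(4.071-4.5\nu)\ge1.448$, where $\nu=\max\{r,0\}/\alpha$. This holds for $\nu=0$ and in each case of Lemma 5.

*The product $\Pi_1$ for $a=2$.* We claim that
$$\frac{1+\beta-p}\lambda\ge\frac{0.985}{19/8+\alpha}.$$
This is clear if $p\le5\beta/12$. Otherwise $k-1$ is a source, $\beta\le3/8$, and $1+\beta-p=1-\beta p'$, where $p'$ is the left shift at $k-1$. In a run of three or more, $p'<0$. In a run of two, $a_{k-1}=2$ by (S1), and $p'\le1/25$ by Lemma 7. The claim follows. Now Lemma 7 gives $\Pi_1/\lambda\ge0.985\cdot0.2259>2/9$.

*The product $\Pi_3$.* For $a=2$ this is the mirror image of $\Pi_1$. For $a\ge4$, (4.3) gives $\Pi_3\ge\frac{71}{75}(a-\frac{154}{75})$, which suffices.

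For $a=3$ both sides are open. If $\alpha,\beta<\frac12$, then $\Pi_3\ge(71/75)^2>\frac29\cdot4$. Otherwise one factor is at least $1.34$, and $\lambda<13/3$.

*The product $\Pi_4$.* By Lemma 4 and (4.3),
$$\frac\lambda{a+\beta-p}\le1+\frac{\alpha+0.4}{2.94}.$$
So we need $1-\alpha+r\ge0.278,\ 0.291,\ 0.303$ when $\alpha\le\frac13,\ \frac12,\ \frac23$ respectively. This is clear for $r\ge0$. For $r<0$ it follows from Lemma 6, unless $k+1$ is a switch with $a_{k+1}=2$. In that case $\Pi_4$ comes from the same grid point as $\Pi_1$ at $k+1$.

**Step 2: the other points.** Suppose that $Z=(X,Y)\in\Gamma$ has $|XY|<2/9$. By Step 1 it is on no central row of a switch.

Let $k$ be the last switch with $Y_k/|X_k|\le|Y/X|$, and let $l$ be the next switch. Then
$$Z=v+(\pm w_l|X_l|,\ \pm u_kY_k),$$
where $v\in\Lambda$ lies in the class that is constant between these switches. If $k$ or $l$ does not exist, the corresponding term is zero.

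In local coordinates at $k$ we have $|Y'|\ge|X'|$, $|X'Y'|<\frac29\lambda_k$, and $|Y'-X'|\ge3\lambda_k-\frac95>2\lambda_k$. Hence $|X'|<2/9$ and $|Y'|>5.9$, so $u_kY_k<|Y|/4$. Similarly $w_l|X_l|<|X|/4$.

It follows that $|X(v)Y(v)|<\frac{25}{16}\cdot\frac29<\frac12$, so $v$ is an odd multiple of some $v_j$. Also $|X(v)|<|X_k|$ and $|Y(v)|>Y_k$, so $j>k$. Similarly $j<l$. Thus $j\in S$.

Since $j$ is unmarked, $\lambda_j<19/6$, except that $\lambda_j<10/3$ when $a_j=2$ has two 1's on each side. In particular $v=\pm v_j$, and
$$|XY|\ge(1-|p_j|)(1-|r_j|)/\lambda_j .$$
The determinants $\det(v_j,v_k)$ and $\det(v_j,v_l)$ are odd and at least 3 in size. So Lemma 4(b) gives $|p_j|,|r_j|\le4/25$. In the exceptional case $j-k,\ l-j\ge4$, and the bound is $0.127$. Both $0.84^2\cdot\frac6{19}$ and $0.873^2\cdot\frac3{10}$ exceed $2/9$, a contradiction. ∎

### Proof of Theorem 4(ii)

Put
$$\delta=\frac1{R+1-\theta}=\frac\theta{1+\theta},\qquad\tau=\frac{R-1}{R+1+\delta-\theta}=\frac{1+\theta^3}{1+2\theta+2\theta^2},$$
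so that $V=\tau(1-\theta)$. Call a vertex odd or even according to $b_k$. Take $t=\pm1$ at odd vertices and $t=0$ at even ones.

The tails of odd vertices are at most $\delta$. Induction gives $|U|,|W|\le\theta$ for any choice of signs. So Lemma 2 applies, and we must show that the values (2.3) are at least $V$.

A side of an odd vertex is *exposed* if it is a closed edge leading to an even vertex. Choose the signs as follows.

- Links of even length are negative.
- A link of odd length passing through even vertices is positive at an end nearest to an open edge.
- The other links are single open edges, and they form runs. Label each run alternately source and sink, with each link positive at its sink. In a run of two, the sink is a member with no exposed side if there is one. Otherwise it is a member whose exposed side has the smaller outward tail.

We first show that on an exposed right side
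$$r\le\min\{\theta^3,\ (\theta-y)/2\}.\tag{4.4}$$
Suppose that $r>0$. Number the edges of the link $0,\ldots,z$, with right tails $y_0=y,\ldots,y_z$. Let edge $j\ge1$ be the first open one. By our rule $z\ge2j$, so
$$r\le y_0\cdots y_j\,\theta^{z-j}\le y_0\cdots y_j\,\theta^j\le\theta^3 .$$
Since $1/\theta=R-\theta$, we have $\theta-y_i\ge\theta y_i(\theta-y_{i+1})$ for $i<j-1$, and $\theta-y_{j-1}\ge\theta y_{j-1}(\theta+y_j)$. Hence $\theta-y\ge2\theta^jy_0\cdots y_j$, and (4.4) follows.

Now consider the factors in (2.3). Always $1-x-|U|\ge1-\delta-\theta$ and $1+x-|U|\ge1-\delta\theta$. At an odd vertex also $1-x+|U|\ge1-\delta\theta$.

A closed edge between odd vertices has $UW<0$. On a closed edge between even vertices, the values are at least $(1-\theta-\theta^2)^2/(1-\theta^2)$. So, apart from one value on each exposed side, every value is at least
$$(1-\delta-\theta)(1-2\theta^2).$$
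This exceeds $V$. After clearing denominators the assertion is $1-2\theta-7\theta^2+9\theta^4+4\theta^5>0$, which holds for $\theta\le2-\sqrt3$.

For an exposed right side write $1/x=b+s$ and $e=\theta-y$. By (4.4) and $b+s-\theta>4$, the remaining value is
$$\frac{(b-2+s-p)(1-y-r)}{b+s-y}\ \ge\ \frac{b-2+s-p}{b+s-\theta}\,(1-\theta)\Big(1+\frac e5\Big).$$
Since $b\ge R+1$,
$$b-2+s-p-\tau(b+s-\theta)\ge\Delta:=\tau\delta+(1-\tau)s-p .$$
There are three cases.

- *The left side is closed.* Then $s\ge-\theta$ and $p\le\theta^3$. Thus $\Delta\ge0$, because $1+\theta^2<1.08<\tau(2+\theta)/(1+\theta)$.
- *The left side is open and the vertex is not a sink.* Then $s>0$ and $p\le\theta s$. Thus $\Delta\ge0$, because $\tau\le1-\theta$.
- *The vertex is a sink.* Then $s\le\delta$ and $p=s(1+p')$, where $p'$ is the left shift at the source. So $\Delta\ge-sp'$. If $p'>0$, the run has two members, both exposed, and (4.4) gives $p'\le e/2$. The loss $\delta e/2$ is outweighed by the gain $(b-2+s-p)e/5\ge2e/5$.

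In each case the value is at least $\tau(1-\theta)=V$. ∎

### Proof of Theorem 4(iii)

Put $h=1/R$. We use $|t|\le2$, so Lemma 2 applies for large $R$. We may replace $x,y$ by $1/b_k,1/b_{k'}$, with errors $O(h^3)$.

Each value is $1-L+O(h^2)$, with $L$ linear in $x,y$. Fix a large absolute constant $c$, so that a value with $L\le3h-ch^2$ satisfies the required bound. Call such values *harmless*.

Take $|t|=1$ at odd vertices. Working from the left, give an even vertex $k'$ the digit $|t|=2$ if the edge from its predecessor $k$ is closed and one of the following holds:

- *(start)* $b_k=R$, $b_{k'}=R+1$, the vertex $k$ is joined to an odd predecessor by an open edge, and the successor of $k'$ is not an odd vertex with $b\le2R$;
- *(continuation)* $|t_k|=2$ and $3x+y>3h-ch^2$.

Other even vertices have $t=0$. The signs are as follows.

- A link consisting of one closed edge is negative.
- A link consisting of one open edge is positive at its left end if $|t|=2$ there, and at its right end otherwise.
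- A link of two edges is negative at each end whose edge is closed.

Up to errors $O(h^2)$, the shifts then have these properties.

- At an odd vertex $r\le0$ and $p\le h$. Moreover $p\le0$, unless an open edge joins the vertex to an odd predecessor.
- At a start $p=-h$ and $r\le h/2$.
- At a continuation $p\le-\frac43h$, because the predecessor has $1/b\ge\frac23h-O(h^2)$.

Write $(m,n)=(|t_k|,|t_{k'}|)$, and let $r'$ be the right shift at $k'$. A closed $(2,0)$ edge has $L\le3x+y$, and is harmless by construction. Apart from the three families below, every other value has $L\le\frac73h+O(h^2)$. We estimate these families modulo $O(h^3)$.

*Closed $(1,0)$ edges and their reverses.* The value is $1-2x-y+3xy-xp-r$, where $r\le O(h^3)$. It is at least $1-3h+4h^2-hp$, with a gain of at least $2h^2$ unless $(b_k,b_{k'})=(R,R+1)$.

So we may assume that $(b_k,b_{k'})=(R,R+1)$ and that $k$ has an odd predecessor across an open edge. As $k'$ is not a start, its successor is odd with $b\le2R$. Then $r\le-h^2/2$, and the value is at least $1-3h+\frac72h^2$.

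*Closed $(1,2)$ edges.* Here $k'$ is a start and $p>0$. The value is
$$1-3y+xy+xp-yr'\ge1-3h+\tfrac72h^2 .$$

*The remaining edges with $m=2$.* The value is $(1-3x-xp)Q$, where $x\le1/(R+1)$ and $p\le-h$.

For a closed edge with $n=2$, or an open edge with $n=0$, we have $Q\ge1$. For a closed edge with $n=1$, we have $Q=1+y(x+r')$ with $r'\ge-h$. In these cases the value is at least $1-3h+4h^2$.

For an open edge with $n=1$, we have $Q=1-y(x+r')$ with $r'\le0$. The value is at least
$$1-3h+3h^2-hp-hy .$$
At a start $y\le h/2$, and the coefficient of $h^2$ is at least $7/2$. At a continuation it is at least $3+\frac43-1=\frac{10}3$. ∎

### Proof of Theorem 2

By Theorem 1 and Lemma 3(c), we need only bound $m(\Gamma)$ from above for the appropriate two-sided sequences.

Suppose that $m=m(\Gamma)>1/3$. The code of Lemma 1 skips exactly the 1's: the other indices have $\lambda_k>3$, and an isolated 1 cannot be a vertex, since it would have $b=1$.

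Multiplying the two values containing $1\pm x-|U|$ gives
$$(1-|U|)^2\ge x^2+m^2(1-\theta^2)^2,\tag{4.5}$$
and likewise for $W$. On a closed edge, the arithmetic-geometric mean inequality gives
$$x+y+|U+W|\le2-2\sqrt{m(1-\theta^2)}.\tag{4.6}$$

**(a)** All vertices have $b=R$ and all edges are closed, except for two vertices with $b=R+1$ joined by an open edge. Suppose that $m>V$.

Then $|U|,|W|<K$, and the left side of (4.6) is less than $T$, where
$$(K,T)=(0.55,\,0.72)\ \text{ for }R=4,\qquad(K,T)=(3\theta-2\theta^2,\,3\theta)\ \text{ for }R\ge6 .$$
Here we use $x,y>0.19$ when $R=4$, and $V(1-\theta^2)\ge(1-\frac32\theta)^2$ when $R\ge6$.

From $|t_k|<K(1+1/x)$ we get $|t|\le2$ at even vertices and $|t|\le3$ at odd ones. On an edge between even vertices, $|t_k+t_{k'}|\ge2$ would make the left side of (4.6) at least $(4-2K)/R\ge T$. So in each of the two infinite strings, $t$ either vanishes or is alternately $\pm2$. The shift that a string exerts on the adjacent odd vertex is $0$ or $\pm2\delta$.

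Consider the right-hand odd vertex. Put $u=u_k$, $\omega=r/(1-\theta)$ and $\eta=2\theta/(1-\theta^2)$, so that $\omega\in\{0,\pm\eta\}$. Its closed edge gives
$$(R+\delta-u)(1-\omega)>R-1,\qquad(R+\delta+u)(1+\omega)>R-1 .$$
We have $\eta R>2$, $\eta>2\delta$ and $(R-1)\eta/(1+\eta)\le2-4\delta$. Hence $\omega\ne\eta$, and
$$u<1+\delta\ \text{ if }\omega=0,\qquad1+\delta<u<3-3\delta\ \text{ if }\omega=-\eta .$$
The same holds at the other odd vertex.

Neither string exerts a positive shift. So the shift that each odd vertex receives from the other is at most $\delta|t'|\le3\delta$ in size, where $t'$ is the other's digit. This excludes $|t|=3$. Then $u\le1+\delta$ at both vertices, so $\omega=0$ at both. But their link is positive at one end, and there $u=1+\delta$. This is a contradiction.

**(b)** Suppose that $m>1-3h+3h^2$. By (4.5), $|t|\le3$ where $b\le R+1$, and $|t|\le4$ where $b=N$. The first-order terms of (2.3) give two further restrictions.

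On an open edge of (1.1), $|t_k|+|t_{k'}|\le3$.

On a closed edge between $R+1$ and $N$, either both digits vanish, or they are $2$ and $-2$ in some order. Indeed, any other choice has
$$L\ge\frac1{R+1}+\frac3N,$$
which is too large when $c$ is large.

The two adjacent vertices with $b=R$ have $|t|=1$. By the symmetry of (1.1), we may assume that their link is positive at the right one, where $p=h+O(h^2)$. If the next three digits vanish, its closed edge has the value $1-3h+3h^2+O(h^3)$.

Otherwise these three digits alternate $\pm2$. The last of them then has $p=-\frac43h+O(h^2)$, and is joined by an open edge to a vertex with $b=R$ and $|t|=1$. For either choice of sign, an open $(2,1)$ edge from $R+1$ to $R$ has a value
$$1-3h+2h^2-h(p+r')+O(h^3).\tag{4.7}$$
This proves the bound, unless the following vertex has $|t|=2$ and its left link is negative at the left end. In that case the following vertex has $p=h+O(h^2)$. Apply (4.7) to its right edge, where $|r'|\le2h+O(h^2)$. The value is at most $1-3h+3h^2+O(h^3)$. ∎

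### Lemmas for Theorem 3

Put $\kappa=0.289$, $g=(\sqrt5-1)/2$ and $f=g^2/(1+g^2)=0.27639\ldots$. Call an admissible code *good* if all its products are at least $\kappa\lambda_k$, and $\lambda_k\le1/\kappa$ on $S$. For bounded partial quotients, termwise limits of good codes are good.

A vertex with $a_k=1$ has either $b=2$ and $t=0$, or $b=3$ and $t=\pm1$. Call the second kind a *switch*. Its products give
$$(\alpha-r)(\beta-p)\ge\kappa\lambda,\qquad(2+\alpha+r)(\beta+p)\ge\kappa\lambda,$$
and therefore
$$2\beta\ge\kappa\lambda\Big(\frac1{\alpha-r}+\frac1{2+\alpha+r}\Big).\tag{4.8}$$

Let $H(i)$ denote the pattern in which $S$ is the class $i$ modulo 3 and $t=0$. Let $F(i)$ denote the pattern in which $S$ is the class $i$ modulo 2 and all links are negative. In $F(i)$ all shifts equal $-f$. These patterns correspond to Davenport's first two minima for $x^2+xy-y^2$ [3], and the next lemma is a form of his isolation result.

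**Lemma 8.** *If all $a_k=1$, then every good code is some $H(i)$ or $F(i)$.*

*Proof.* Here $\alpha=\beta=g$ and $\lambda=\sqrt5$. The right side of (4.8) increases with $r$, and exceeds $2g$ at $r=-g^7$. So every switch has $p,r<-g^7$.

Thus a switch has a negative link on each side, and all links have even length. A link of length $d$ gives $|r|<g^d(1+g)=g^{d-1}$, so $d<8$. Since $d\equiv2\pmod3$, we get $d=2$. ∎

**Lemma 9.** *Let $a_0=3$, $a_1=2$, and $a_k=1$ otherwise. Suppose that a good code agrees with one of these patterns far to the left and with one far to the right. Call them its left and right types.*

*(a) The right type is not $F(1)$.*

*(b) If the left type is not $F(0)$, then the right type is not $H(2)$.*

*(c) If the left type is $F(1)$, $H(0)$ or $H(2)$, then the right type is not $H(1)$.*

*Proof.* We have $\alpha_0=g^2$, $\beta_0=g$, $\lambda_0=4$, and $\beta_1=f$, $\lambda_1=2.8944\ldots$. In particular $0\notin S$.

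Number the 1's of each string outwards by $i=1,2,\ldots$. Their outward tails equal $g$. Their inward tails $\gamma_i$ begin
$$0.2956\ldots,\ 0.7717\ldots,\ 0.5644\ldots\ \text{(left)},\qquad0.4392\ldots,\ 0.6947\ldots,\ 0.5900\ldots\ \text{(right)},$$
and $\gamma_i<0.64$ for $i\ne2$.

*Strings of type $H$.* An outermost switch has outward shift zero, so (4.8) gives $\gamma_i\ge\kappa(1+g+\gamma_i)$. This forces $i=2$. The first product at this switch then gives $w_0>1.51$ if it is on the left, and $u_1>1.267$ if it is on the right.

*Strings of type $F$.* Follow the pattern inwards to its last switch $i$. Its outward shift is $-f$, so by the first product its inward shift is at most
$$0.6769\gamma_i-0.5228 .\tag{4.9}$$
Suppose that $i\ge4$. Then this shift is less than $-0.089$. So $i-2$ is not a switch, since otherwise the pattern would continue.

Hence $i-3$ is a vertex with $t=0$, closed inward side, and outward sum of size $g^3(1-f)$. Let $q$ be the size of its inward sum, and put $\gamma=\gamma_{i-3}<0.772$. One of its products gives
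$$(\gamma-q)\big(1+g+g^3(1-f)\big)\ge\kappa(1+g+\gamma).$$
The inward shift at $i$ has size $q/(3+2\gamma)<0.085$, a contradiction. So $i\le3$.

(a) Right type $F(1)$ requires $i=1$ or $i=3$.

If $i=1$, then $1\in S$, and (4.9) gives $u_0>1.85$. Also $|r_0|=g^3(1-f)$. So the vertex $0$ has a product at most $(g^2+|r_0|)(3+g-u_0)<4\kappa$.

If $i=3$, then the vertex $1$ has both sides open and $t_1=0$, and (4.9) gives $|p_1|>0.68$. It then has a product less than $4(1-f-0.68)<\kappa\lambda_1$.

For (b) and (c), note that a left type other than $F(0)$ leaves just three possibilities:

1. the left string has no switch, and $p_0=0$;
2. the type is $F(1)$, with $-1\in S$ and $|p_0|=f$;
3. the type is $H(0)$, with a switch at $-2$, and $-1\in S$, $|p_0|=g^2$, $w_0>1.51$.

Type $H(0)$ must fall under case 3, because $0\notin S$.

(b) For right type $H(2)$ we have $2\in S$, $|t_1|=1$ and $r_1=0$. The left shift $p$ at $1$ satisfies
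$$g(1+f-p)\ge\kappa\lambda_1,\qquad(1-f+p)(2+g)\ge\kappa\lambda_1 .$$
Hence $p<0$ and $0.278<u_0<1.47$.

If $-1\in S$, then $t_0$ is even, and these bounds force $t_0=0$ and case 3. But then $w_0=g^2<1.51$.

If $-1\notin S$, then $p_0=0$, $|t_0|=1$, and the right shift at $0$ is $+g^2$. The product $(2-B)(A+2)$ at $0$ equals $3g^2<4\kappa$.

(c) Under the hypothesis, $-1\in S$ and $|p_0|\le g^2$. Suppose that the right type is $H(1)$.

If the right string has no switch, then $1\in S$, $r_0=0$ and $t_0$ is odd. So $u_0\ge g$, and the vertex $0$ has a product $g^2(3+g-u_0)\le3g^2<4\kappa$.

Otherwise there is a switch at $3$. Then $|t_1|=1$ and $|r_1|=g^2$, and the left shift at $1$ satisfies $p>0.267$. The first product at $1$ gives $1+f-p\ge\kappa\lambda_1$, so $p<0.44$. Hence $0.96<u_0<1.6$. But $t_0$ is even, so $u_0\le g^2$ or $u_0\ge2-g^2>1.6$. ∎

### Proof of Theorem 3

Suppose that $\rho(\alpha)>\kappa/4$ for infinitely many $n$. By Lemmas 3 and 1, the corresponding periodic sequences have good codes.

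By compactness and Lemma 8, for large $n$ each code follows a single pattern $H$ or $F$ along each string of 1's, apart from a bounded stretch at each end. Pass to a subsequence along which the codes converge near each of the five pairs $3,2$ or $2,3$ in a period. Lemma 9, or its mirror image, applies at each pair.

The three pairs $3,2$ are at spacing $6n+1$. Moving the origin from one to the next changes $H(i)$ into $H(i-1)$ and $F(i)$ into $F(i+1)$.

By (a) at the first pair, the left type at the second is not $F(0)$. By (a) and (b), the right type at the second is $H(0)$, $H(1)$ or $F(0)$. So (c) also applies at the third pair, whose right type is $H(0)$ or $F(0)$.

Now read the two pairs $2,3$ from right to left. The first two steps of this argument show that the same string has type $H(0)$, $H(1)$ or $F(0)$ in the reflected coordinate $6n+5-j$. In the original coordinate $j$ these types are $H(2)$, $H(1)$ and $F(1)$. This is a contradiction. ∎

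## 5. Inhomogeneous minima of quadratic forms

For a real indefinite binary quadratic form $\phi$ of discriminant $D$, put
$$M(\phi)=\sup_{z\in\mathbb R^2}\ \inf_{v\in\mathbb Z^2}|\phi(v+z)| .$$
Factoring $\phi$ gives a lattice $\Lambda$ with $M(\phi)=\mu(\Lambda)\sqrt D$. Lattices with no nonzero point on the axes are dense, so upper semicontinuity extends Theorem 4(i) to forms that represent zero. Thus
$$M(\phi)\ge\frac{\sqrt D}{18}$$
for every indefinite form. The periods (1.2) give integral forms with $M(\phi)<\sqrt D/13.84$.

By Lemma 3, the infimum of $M(\phi)/\sqrt D$ equals $C_0$. Its exact value remains open.

## References

1. E. S. Barnes and H. P. F. Swinnerton-Dyer, *The inhomogeneous minima of binary quadratic forms (III)*, Acta Math. 92 (1954), 199–234.
2. R. T. Bumby and M. E. Flahive, *The divided cell algorithm and the inhomogeneous Lagrange and Markoff spectra*, arXiv:0710.0677.
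3. H. Davenport, *Non-homogeneous binary quadratic forms* I–IV, Nederl. Akad. Wetensch. Proc. 49 (1946) and 50 (1947).
4. H. Davenport, *Indefinite binary quadratic forms, and Euclid's algorithm in real quadratic fields*, Proc. London Math. Soc. (2) 53 (1951), 65–82.
5. V. Ennola, *On the first inhomogeneous minimum of indefinite binary quadratic forms and Euclid's algorithm in real quadratic fields*, Ann. Univ. Turku. Ser. A I 28 (1958).
6. S. Fukasawa, *Über die Grössenordnung des absoluten Betrages von einer linearen inhomogenen Form* I, II, Japan. J. Math. 3 (1926).
7. B. Paudel and C. Pinner, *Lower bounds on the largest inhomogeneous approximation constant*, Unif. Distrib. Theory, doi:10.2478/udt-2023-0015; arXiv:2301.08825.
8. C. G. Pinner, *Lower bounds on the two-sided inhomogeneous approximation constant*, arXiv:1603.06178.
9. J. Pitman, *Davenport's constant for indefinite binary quadratic forms*, Acta Arith. 6 (1960), 37–46.
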